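\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\noniso}{\widehat{\mathrm{N}}\mathrm{onIso}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\emit}{em}

\title[Recurrence of harmonic activation and transport]{Recurrence of Harmonic Activation and Transport\\ in Three and Four Dimensions}
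\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harmonic activation and transport (HAT) is a Markov chain on $n$-element subsets of $\Z^d$. It is known to be positive recurrent when $d=2$, and transient when $d\ge5$ and $n\ge4$. We prove that it is positive recurrent in three dimensions for every $n$. For $n\ge4$, its stationary diameter exceeds $r$ with probability $\exp(-\Theta(\sqrt r))$.

Four dimensions is critical. There we prove positive recurrence for $n\le5$ and recurrence for $n\le7$. The stationary diameter has a power-law tail when $n\in\{4,5\}$, with exponent about $5.78$ when $n=4$. For every $n\ge4$, we rule out the mechanism that causes transience in higher dimensions. The classification for $d=4$ and $n\ge8$ remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Harmonic activation and transport (HAT) was introduced by Calvert, Ganguly, and Hammond \cite{CGH}. At each step, an element of a finite set is chosen by harmonic measure and performs a random walk until it reattaches to the other elements. This paper asks whether the set stays together.

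Let $d\ge3$. Write $\P_x$ for the law of simple random walk $(S_j)$ from $x\in\Z^d$, and let $\tau_A=\inf\{j\ge1:S_j\in A\}$. For finite $A$ and $x\in A$, put
\[
\esc_A(x)=\P_x(\tau_A=\infty),\qquad \capac_A=\sum_{x\in A}\esc_A(x).
\]
The harmonic measure of $A$ is $\esc_A/\capac_A$. A \emph{configuration} is a finite set $U\subset\Z^d$ with at least two elements. For $x\in U$, let
\begin{equation}\label{rates}
q_U(x,y)=\esc_U(x)\,\P_x(S_{\tau-1}=y\mid\tau<\infty),\qquad \tau=\tau_{U\setminus\{x\}}.
\end{equation}
In a step of HAT, $x$ is \emph{activated} and \emph{transported} to $y$ with probability $q_U(x,y)/\capac_U$, and $U$ becomes $(U\setminus\{x\})\cup\{y\}$. It may happen that $y=x$.

Recurrence refers to configurations modulo translation. An element $x\in U$ is \emph{exposed} if $\esc_U(x)>0$. As in \cite{Cal}, $\noniso_{d,n}$ is the set of translation classes of $n$-element configurations in which some exposed element has a neighbor. HAT lies in this set from its first step onward. We write $\pi_{d,n}$ for the stationary distribution, when there is one.

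In two dimensions, HAT is positive recurrent for every $n$ \cite[Theorem 1.6]{CGH}. Calvert \cite[Theorems 2 and 3]{Cal} proved that it is transient when $d\ge5$ and $n\ge4$: the set breaks into \emph{dimers} and \emph{trimers}, clusters of two and three elements, which separate forever. He gave a heuristic for recurrence when $d\in\{3,4\}$, and left every case with $n\ge4$ in these dimensions open. Our first result settles $d=3$.

\begin{theorem}[Three dimensions]\label{three}
For every $n\ge2$, HAT is positive recurrent on $\noniso_{3,n}$. If $n\ge4$, there are $c,C>0$, depending on $n$, such that
\[
c\,e^{-C\sqrt r}\le\pi_{3,n}(\diam\ge r)\le C e^{-c\sqrt r},\qquad r\ge1.
\]
\end{theorem}

In four dimensions the tails are polynomial.

\begin{theorem}[Four dimensions]\label{four}
Let $d=4$.
\begin{enumerate}[\upshape(i)]
\item HAT is positive recurrent on $\noniso_{4,n}$ for $n\le5$, and recurrent for $n\le7$.
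\item For $n\in\{4,5\}$, we have $\pi_{4,n}(\diam\ge r)=r^{2-\gamma_n+o(1)}$ as $r\to\infty$. The exponents, defined in \eqref{gamma}, satisfy $\gamma_4=7.77\ldots$ and $\gamma_5>2$.
\item For every $n\ge4$, there is $a<\infty$ such that, almost surely, at arbitrarily large times some $\min\{n,6\}$ elements form a set of diameter at most $a$. If $\pi_{4,n}$ exists, then $\pi_{4,n}(\diam\ge r)\ge cr^{-C}$ for some $c,C>0$ and all $r\ge1$.
\end{enumerate}
\end{theorem}

Thus, with four to seven elements, HAT in dimension $d\ge2$ is transient exactly when $d\ge5$. By (iii), permanent separation into dimers and trimers does not occur in four dimensions for any $n\ge4$. Both theorems use an induction on the number of elements.

\begin{theorem}[Adding two elements]\label{induct}
Let $d\in\{3,4\}$ and $n\ge2$. Suppose that HAT with $k$ elements is positive recurrent for every $2\le k\le n-2$. Then HAT with $n$ elements is recurrent. If it is positive recurrent, then its diffusively rescaled center of mass converges in law to a nondegenerate isotropic Brownian motion.
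\end{theorem}

In particular, the center of mass has a Brownian limit in $\Z^3$ for every $n$, as it does in $\Z^2$ \cite{CGH}. We also need irreducibility. This is \cite[Theorem 4]{Cal} when $d\ge5$, and it is remarked there that the restriction is inessential. We include a short proof.

\begin{theorem}[Irreducibility]\label{irred}
Let $d\ge3$ and $n\ge2$. Then HAT is irreducible on $\noniso_{d,n}$. From any $n$-element configuration, it forms a translate of $L_n=\{-je_1:0\le j<n\}$ in $n-1$ steps with positive probability.
\end{theorem}

\subsection*{A heuristic for the two dimensions}
As observed in \cite{Cal}, clusters at distance $r$ exchange an element after about $r^{d-2}$ steps, and diffuse a distance $r$ in about $r^2$ steps. When $d=3$, exchange is much faster. Reaching distance $r$ in time $t$ without an exchange has probability about $\exp(-r^2/t-t/r)$, which is largest at $t=r^{3/2}$. This explains the exponent in Theorem~\ref{three}.

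When $d=4$, the two times have the same order. The difference of the positions of two clusters resembles a Brownian motion killed at rate $\kappa\|z\|^{-2}$, and positive recurrence depends on how $\kappa$ compares with the diffusivity. We make this comparison for dimers and trimers. We have no adequate bound on the diffusivity of larger clusters, so our classification in four dimensions is incomplete: we do not decide between positive and null recurrence for $n\in\{6,7\}$, or between recurrence and transience for $n\ge8$. Theorem~\ref{induct} does show that, if positive recurrence ever fails, then HAT is null recurrent at the first $n$ for which it fails.

We take three ideas from \cite{Cal}: comparing distant clusters with noninteracting ones, observing clusters when they form line segments, and moving segments by ``treadmilling.'' Deducing recurrence from a collapse of the diameter is the approach of \cite{CGH}. The main new ingredients are a consolidation scheme that handles clusters of every size while keeping the displacement diffusive (Proposition~\ref{cons}), a bound on isolated elements that makes this possible (Lemma~\ref{iso}), and the analysis of the critical case.

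\subsection*{Organization}
Section~\ref{s:main} proves Theorem~\ref{induct}, and Theorem~\ref{three} apart from its lower bound, assuming Proposition~\ref{cons}. Section~\ref{s:comp} compares HAT with independent clusters, and Section~\ref{s:cons} uses this to prove the proposition. Section~\ref{s:lower} proves lower bounds on the tails. Section~\ref{s:four} proves Theorem~\ref{four}, using a computation from Section~\ref{s:diff}. Section~\ref{s:irred}, which is independent of the others, proves Theorem~\ref{irred}.

\subsection*{Conventions and notation}
Except in Section~\ref{s:irred}, $d\in\{3,4\}$. Positive constants $c,C,K$ and implicit constants may depend on the number of elements and on other fixed parameters, but not on the configuration. We write $o$ for the origin, $\|\cdot\|$ for the Euclidean norm, and $G(x)$ for the expected number of visits to $x$ by random walk from $o$. A \emph{segment} is a translate of some $L_k$. The \emph{separation} of a partition is the least distance between two of its parts.

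From now on, $(U_t)_{t\ge0}$ is the continuous-time chain in which the step $(x,y)$ occurs at rate $q_U(x,y)$. We count $(x,x)$ as a step. Its law from $U$ is $\PP_U$, and its stationary distribution, if any, is $\mu_n$. The total rate $\capac_U$ lies in $[1/G(o),n]$, and the sequence of steps is HAT. Hence the two chains have the same classification, and $\pi_{d,n}\asymp\mu_n$. In the positive recurrent case, the time of the $j$th step is asymptotic to a constant times $j$, so invariance principles also transfer.

Let $T$ be the first time at which $U_t$ is a segment. Let $T^+$ be the time of the first step that results in a segment. The \emph{displacement} is
\[
\Delta_t=\sup_{s\le t}\,\max_{x\in U_s}\dist(x,U_0).
\]
Each step increases $\Delta_t$ and $\diam(U_t)$ by at most one. Displacements over consecutive time intervals are subadditive, and $\diam(U_t)\le\diam(U_0)+2\Delta_t$.

\section{Proof of Theorem \ref{induct} and recurrence in three dimensions}\label{s:main}

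The induction carries a property that appears stronger than positive recurrence.

\begin{definition}
An integer $k\ge2$ is \emph{tame} if $\EE_{L_k}T^+<\infty$ and $\EE_{L_k}\Delta_{T^+}^2<\infty$.
\end{definition}

\begin{lemma}\label{clt}
Let $k$ be tame. There is $D_k>0$ such that, from any $k$-element configuration, $(N^{-1/2}U_{Nt})_{t\ge0}$ converges in law, locally uniformly in Hausdorff distance, to a single point performing Brownian motion with covariance $D_kI/d$. The law of the class of $U_t$ converges to $\mu_k$. Moreover, for all $a,\eps>0$ there is $K$ such that, if $\diam(U)\le a$, then
\begin{equation}\label{tight}
\PP_U(\Delta_t>K\sqrt t)\le\eps\quad(t\ge1),\qquad \PP_U(\diam(U_t)>K)\le\eps\quad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{irred}, the chain is positive recurrent and $T<\infty$ almost surely, so the law converges to $\mu_k$. The cycles between steps that result in segments are i.i.d.\ up to translation. The translation $\xi$ over a cycle is square integrable. It is symmetric, because $-L_k$ is a translate of $L_k$. The largest displacement among $N$ cycles is $o(\sqrt N)$ in probability. Donsker's theorem and the law of large numbers give a Brownian limit with covariance $\mathrm{Cov}(\xi)/\EE_{L_k}T^+$. This limit does not depend on the initial state, so it is invariant under the symmetries of $\Z^d$. Its covariance is therefore scalar, with
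\begin{equation}\label{Dk}
D_k=\EE_{L_k}\|\xi\|^2/\EE_{L_k}T^+>0.
\end{equation}
The bounds \eqref{tight} follow because only finitely many classes have diameter at most $a$.
\end{proof}

The following proposition is proved in Section~\ref{s:cons}.

\begin{proposition}[Consolidation]\label{cons}
Let $n\ge2$, and suppose that every $2\le k\le n-2$ is tame. There are $c>0$ and $K\ge1$ such that, for every $n$-element configuration $U$ and every $t\ge1$,
\[
\PP_U\big(T\le K\diam(U)^{d-2},\ \Delta_{T\wedge t}\le K\sqrt t\,\big)\ge c.
\]
If $n\le3$, then also $\PP_U(T\le K)\ge c$.
\end{proposition}

\begin{lemma}\label{disp}
Under the hypothesis of Proposition~\ref{cons}, uniformly in $U$,
\begin{gather}
\PP_U(\Delta_{T\wedge t}>x\sqrt t)\le Ce^{-cx},\qquad t\ge1,\ x\ge0,\label{exptail}\\
\EE_U\Delta_T^2\le C(1+\EE_UT).\label{burk}
\end{gather}
\end{lemma}

\begin{proof}
Restart the chain whenever its displacement since the last restart exceeds $K\sqrt t$. By Proposition~\ref{cons} and the strong Markov property, there are $j$ restarts by time $T\wedge t$ with probability at most $(1-c)^j$. With fewer than $j$ restarts, $\Delta_{T\wedge t}\le j(K\sqrt t+1)$. This proves \eqref{exptail}.

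For \eqref{burk} we use Burkholder's good-$\lambda$ method \cite{Bur}. Assume $\EE_UT<\infty$. Let $\delta\in(0,1)$ and $x\ge1/\delta$. When the displacement first exceeds $x$, it is at most $2x$. Applying \eqref{exptail} from that time gives
\[
\PP_U(\Delta_T>3x,\ T\le\delta^2x^2)\le Ce^{-c/\delta}\,\PP_U(\Delta_T>x).
\]
Fix $\delta$ with $Ce^{-c/\delta}\le1/18$. Integration against $2x\,dx$ over $[0,M]$ yields
\[
\tfrac19\EE_U(\Delta_T\wedge3M)^2\le\tfrac1{18}\EE_U(\Delta_T\wedge M)^2+\delta^{-2}(1+\EE_UT).
\]
Absorb the first term on the right into the left side, and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{induct}]
Suppose that HAT with $k$ elements is positive recurrent and that every $2\le j\le k-2$ is tame. Then \eqref{burk}, applied after the first step from $L_k$, shows that $k$ is tame. By induction, every $2\le k\le n-2$ is tame. Proposition~\ref{cons} now gives $\inf_U\PP_U(T<\infty)>0$. Hence $T<\infty$ almost surely from every state, which is recurrence. If HAT with $n$ elements is positive recurrent, the same argument shows that $n$ is tame, and Lemma~\ref{clt} gives the Brownian limit.
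\end{proof}

We record two consequences. First,
\begin{equation}\label{prtame}
\text{positive recurrence for all $2\le k\le m$ implies that all $2\le k\le m$ are tame.}
\end{equation}
Second, $T$ has an exponential tail when $n\le3$, by the last claim of Proposition~\ref{cons}. So $2$ and $3$ are tame.

\begin{proof}[Proof of Theorem \ref{three}, except for the lower bound]
Let $d=3$, and assume positive recurrence for fewer than $n$ elements. By \eqref{prtame}, Proposition~\ref{cons} applies. Put $R=\diam(U)$, $t=KR$, and $Y=\Delta_{T\wedge t}/\sqrt R$. By \eqref{exptail}, $Y$ has an exponential tail, uniformly in $U$. Also,
\[
\sqrt{\diam(U_s)}\le\sqrt R+Y,\qquad s\le T\wedge t.
\]
Let $V(U)=\exp(\eps\sqrt{\diam(U)})$. Since $\PP_U(T\le t)\ge c$ and $e^{\eps Y}\ge1$, a sufficiently small $\eps$ gives
\[
\EE_U[V(U_t);T>t]\le V(U)\big(\EE_Ue^{\eps Y}-c\big)\le(1-c/2)V(U).
\]
Furthermore,
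\[
\EE_U\int_0^{T\wedge t}V(U_s)^{1/2}\,ds\le KR\,V(U)^{1/2}\,\EE_Ue^{\eps Y}\le CV(U).
\]
Apply these bounds at the times $t_0=0$ and $t_{j+1}=t_j+K\diam(U_{t_j})$. Summing a geometric series, we obtain $\EE_U\int_0^TV(U_s)^{1/2}ds\le CV(U)$. Thus $\EE_{L_n}\int_0^{T^+}V(U_s)^{1/2}ds<\infty$. The chain is therefore positive recurrent, and $V^{1/2}$ is $\mu_n$-integrable. Markov's inequality gives the upper bound on the tail.
\end{proof}

\section{Comparison with independent clusters}\label{s:comp}

We use two standard facts \cite[Theorem 4.3.1 and Section 6.5]{LL}. First,
\begin{equation}\label{green}
G(x)=g_d\|x\|^{2-d}+O(\|x\|^{-d}),\qquad g_3>0,\quad g_4=2/\pi^2.
\end{equation}
Second, for finite $B$,
\begin{equation}\label{lastexit}
\P_x(S_j\in B\text{ for some }j\ge0)=\sum_{v\in B}G(x-v)\esc_B(v).
\end{equation}
Consequently, for nonempty $B$ with $|B|\le n$ and $x\notin B$,
\begin{equation}\label{hit}
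\P_x(\tau_B<\infty)\asymp\dist(x,B)^{2-d}.
\end{equation}
A union bound also gives
\begin{equation}\label{esc}
\esc_U(x)\ge G(o)^{-1}-\P_x(\tau_{U\setminus\{x\}}<\infty).
\end{equation}

\subsection{Comparison of rates}
For a configuration $A$, define
\[
J(A)=\sum_{x\in A}\dist(x,A\setminus\{x\})^{d-2},\qquad
\emit_A=\sum_{x\in A}\esc_A(x)\,\frac{\P_x(\tau_{A\setminus\{x\}}=\infty)}{\P_x(\tau_{A\setminus\{x\}}<\infty)}.
\]
The first quantity measures how isolated the elements are. The second measures how readily $A$ emits an element. Note that $\emit_A\ge\sum_x\esc_A(x)^2\ge c$. Part (i) of the next lemma is a version of \cite[Propositions 6.1 and 6.2]{Cal} for clusters of any size and shape.

\begin{lemma}\label{comp}
Let $(\CC^i)$ be a partition of $U$ with separation $r\ge3$, whose parts have at least two elements each.
\begin{enumerate}[\upshape(i)]
\item We have $\sum_{x,y}\big|q_U(x,y)-\sum_iq_{\CC^i}(x,y)\big|\le Cr^{2-d}\sum_iJ(\CC^i)$.
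\item If the parts have diameters at most $a$, then the total rate at which elements of $\CC^1$ are transported next to $\CC^2$ is
\[
g_d\,\emit_{\CC^1}\capac_{\CC^2}\dist(\CC^1,\CC^2)^{2-d}+O(a^4r^{1-d}),
\]
where the implicit constant does not depend on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\CC^1$, $A=\CC^1\setminus\{x\}$, and $\tau=\tau_{U\setminus\{x\}}$. By \eqref{hit}, the walk from $x$ visits $U\setminus\CC^1$ with probability $O(r^{2-d})$. Hence $\esc_U(x)=\esc_{\CC^1}(x)+O(r^{2-d})$. For the same reason, the measures
\[
\P_x(\tau<\infty,\,S_{\tau-1}=\cdot\,)\quad\text{and}\quad\P_x(\tau_A<\infty,\,S_{\tau_A-1}=\cdot\,)
\]
differ by $O(r^{2-d})$ in $\ell^1$. Both have mass at least $c\dist(x,A)^{2-d}$. Normalizing them and summing over $x$ and over the parts proves (i).

For (ii), let $u$ be the function in \eqref{lastexit} with $B=\CC^2$, and let $u_0=g_d\capac_{\CC^2}\dist(\CC^1,\CC^2)^{2-d}$. Then $u=1$ on $\CC^2$, $u=u_0+O(ar^{1-d})$ on $\CC^1$, and $u=O(r^{2-d})$ on the other parts. The strong Markov property says that $u(x)$ is the expectation of $u(S_\tau)\mathbf 1_{\{\tau<\infty\}}$. Therefore
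\[
\P_x(\tau<\infty,\,S_\tau\in\CC^2)=u_0\,\P_x(\tau_A=\infty)+O(ar^{1-d}+r^{4-2d}).
\]
Divide by $\P_x(\tau<\infty)=\P_x(\tau_A<\infty)+O(r^{2-d})$, noting that both of these probabilities are at least $ca^{2-d}$. Then multiply by $\esc_U(x)$ and sum over $x$. Since $4-2d\le1-d$ and $d\le4$, the total error is $O(a^4r^{1-d})$.
\end{proof}

\subsection{Isolated elements}
The error in Lemma~\ref{comp}(i) is small on average, whether or not the clusters are recurrent.

\begin{lemma}\label{iso}
For every $k$-element configuration $U$ and $t\ge0$,
\[
\EE_U\int_0^tJ(U_s)\,ds\le C(t+J(U)).
\]
\end{lemma}

\begin{proof}
Write $m=d-2$ and $s_x=\dist(x,U\setminus\{x\})$. Condition on the activation of $x$, and let $s'_w$ be the value of $s_w$ after the step, for $w\ne x$. If $\|w-x\|>s_w$, then $s'_w\le s_w$. Otherwise $s_x\le s_w$, and we claim that for every $\eps>0$,
\begin{equation}\label{feed}
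\EE(s'_w)^m\le(1+\eps)s_w^m+C_\eps s_x^m.
\end{equation}
If $s_x<s_w$, then an element other than $w$ lies at distance $s_x$ from $x$. So $s'_w\le s_w+s_x$, which gives \eqref{feed}.

Suppose that $s_x=s_w$. We may assume $k\ge3$, as otherwise $s'_w=1$. Let $D=\dist(w,U\setminus\{w,x\})$, so that $s'_w\le D$. If $D\le2s_x$, then \eqref{feed} is immediate. If $D>2s_x$, then $s'_w=1$ unless the conditioned walk hits $U\setminus\{w,x\}$. By \eqref{hit}, this has probability at most $C(s_x/D)^m$, and \eqref{feed} again follows.

Let $\Lambda=\max\{2,2kC_\eps\}$ and define
\[
\Psi(U)=\min_\rho\sum_{x\in U}\Lambda^{\rho(x)}s_x^m,
\]
where $\rho$ ranges over bijections $U\to\{1,\dots,k\}$. The minimizers are the labelings that list the $s_x$ in nonincreasing order. Fix one, $\rho$. When $x$ is activated, use instead a minimizer $\rho_x$ that lists $x$ last among the elements with the same value of $s$. Then $\rho_x(x)\ge\rho(x)$, and every $w$ to which \eqref{feed} applies has $\rho_x(w)<\rho_x(x)$. After the step, the transported element has a neighbor. Keeping the labels, we find that the conditional expected change in $\Psi$ is at most
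\[
-\Lambda^{\rho_x(x)}s_x^m+\Lambda^k+\eps\Psi+kC_\eps\Lambda^{\rho_x(x)-1}s_x^m
\le-\tfrac12\Lambda^{\rho(x)}s_x^m+\Lambda^k+\eps\Psi.
\]
Each activation rate is at most $1$. By \eqref{hit} and \eqref{esc}, it is at least $c_0=1/(2G(o))$ when $s_x$ exceeds a constant. With $\eps=c_0/(4k)$, the generator applied to $\Psi$ is therefore at most $C-c_0\Psi/4$. Since $\Psi\asymp J$, Dynkin's formula completes the proof.
\end{proof}

\subsection{The coupling}
Given a partition as in Lemma~\ref{comp}, let $(\VV^i_t)$ be independent copies of the chain started from the parts $\CC^i$, and let $\Delta^i_t$ be their displacements. This is a continuous-time form of the intracluster HAT of \cite{Cal}. Couple it with $(U_t)$ as follows. Each step $(x,y)$ is taken by both systems at the smaller of its two rates, and by one system alone at the excess rate. Let $\zeta$ be the first time at which one system steps alone, or at which the separation of the $\VV^i_t$ falls below $3$. After $\zeta$, the systems evolve independently. Thus $U_t=\bigcup_i\VV^i_t$ for $t<\zeta$.

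\begin{lemma}\label{couple}
Let $a,\eps>0$. For every sufficiently small $\delta>0$, the following holds for all sufficiently large $r$. If the parts have tame sizes, diameters at most $a$, and separation at least $r$, and if $h=\delta r^{d-2}$, then
\[
\PP\big(\zeta>h,\ \max_i\Delta^i_h\le r/4\big)\ge1-\eps.
\]
\end{lemma}

\begin{proof}
Since $\sqrt h\le\sqrt\delta\,r$, \eqref{tight} shows that $\max_i\Delta_h^i\le r/4$ with probability at least $1-\eps/2$ when $\delta$ is small and $h\ge1$. While the displacements are at most $r/4$, the separation is at least $r/2$. By Lemmas~\ref{comp}(i) and~\ref{iso}, the probability that $\zeta$ occurs during this period and by time $h$ is at most $Cr^{2-d}(h+a^{d-2})$. This is at most $\eps/2$ for small $\delta$ and large $r$.
\end{proof}

\section{Proof of Proposition \ref{cons}}\label{s:cons}

The strategy is to move elements from smaller clusters to larger ones. We measure progress by the \emph{weight} $\sum_i|\CC^i|^2$ of a partition. Stopping times may refer to the filtration of the coupling, in which $(U_t)$ is still Markov.

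\begin{lemma}[One stage]\label{stage}
For every $a\ge1$, there are $a',c,K$ with the following property. Let $U$ be partitioned into at least two parts of diameter at most $a$. Suppose that some part is a singleton or that every part has tame size. Then, for each $t\ge1$, there is a stopping time $\theta$ such that, with probability at least $c$,
\begin{enumerate}[\upshape(i)]
\item $\theta\le\diam(U)^{d-2}$ and $\diam(U_\theta)\le4\diam(U)$;
\item $\Delta_{\theta\wedge t}\le K\sqrt t$;
\item $U_\theta$ has a partition of greater weight, with parts of diameter at most $a'$.
\end{enumerate}
If some part is a singleton, we may also require $\theta\le1$.
\end{lemma}

\begin{proof}
Let $r$ be the separation, and let $b$ be a large constant that depends on $a$.

\emph{Case 1: $r<b$.} Take $\theta=0$ and merge the two closest parts. The new part has diameter at most $2a+b$.

\emph{Case 2: $r\ge b$ and some part is a singleton $\{x\}$.} By \eqref{hit} and \eqref{esc}, $\esc_U(x)\ge c$. So, with probability bounded below, the first step occurs by time $1$ and activates $x$. Let $\theta$ be the time of this step, and assign the transported element to a part that it neighbors. The weight increases, and the diameters are at most $a+1$.

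\emph{Case 3: $r\ge b$ and every part has tame size.} Label the closest parts so that $|\CC^1|\le|\CC^2|$. Use the coupling, with $h=\delta r^{d-2}$ and $\delta\le1$. For $s\le h$, let $E_s$ be the event that $\zeta>s$ and, for every $i$,
\[
\Delta^i_s\le r/4,\qquad\Delta^i_{s\wedge t}\le K\sqrt t,\qquad\diam(\VV^i_s)\le K.
\]
By \eqref{tight} and Lemma~\ref{couple}, we can choose $K$ and $\delta$, and then $b$, so that $\PP(E_s)\ge1/2$ for all $s\le h$.

On $E_s$, the separation is at least $r/2$, and $\dist(\VV^1_s,\VV^2_s)\le3r/2+2a\le2r$. By Lemma~\ref{comp}(ii), after increasing $b$, an element of $\VV^1_s$ is transported next to $\VV^2_s$ at rate at least $cr^{2-d}$. The independent clusters cannot take this step, so it can only occur at time $\zeta$. The probability that it occurs at a time $\zeta\le h$ just before which $E_s$ holds is at least
\[
\int_0^hcr^{2-d}\,\PP(E_s)\,ds\ge c\delta/2.
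\]
Take $\theta=\zeta$. On this event, (i) holds because $r\le\diam(U)$, and (ii) holds with $K+1$. Assigning the transported element to the second part raises the weight by $2(|\CC^2|-|\CC^1|+1)>0$, and leaves diameters of at most $K+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cons}]
Start from the partition of $U$ into singletons. If a partition has at least two parts and no singleton, then all of its sizes lie in $[2,n-2]$ and are tame. We can therefore apply Lemma~\ref{stage} repeatedly, with the same $t$, until one part remains. The weight is at most $n^2$, so there are at most $n^2$ stages. With probability bounded below they all succeed. Their total duration is then at most $K\diam(U)^{d-2}$, and the displacement during them, up to time $t$, is at most $K\sqrt t$.

The resulting configuration has bounded diameter, so it belongs to one of finitely many classes. By Theorem~\ref{irred}, with probability bounded below it becomes a segment within $n$ further steps and one unit of time. Finally, if $n\le3$, every partition with at least two parts has a singleton, so each stage takes time at most $1$.
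\end{proof}

\section{Lower bounds on the stationary diameter}\label{s:lower}

The next result completes the proof of Theorem~\ref{three}.

\begin{proposition}\label{lower}
Let $n\ge4$, and suppose that $\pi_{d,n}$ exists. For $R\ge1$, the probability $\pi_{d,n}(\diam\ge R)$ is at least $ce^{-C\sqrt R}$ if $d=3$, and at least $cR^{-C}$ if $d=4$.
\end{proposition}

\begin{proof}
Write $n=k_1+\dots+k_m$ with $m\ge2$ and $k_i\in\{2,3\}$. Consider independent Brownian motions with covariances $D_{k_i}I/d$. Let $p>0$ be the probability that, at time $1$, the first coordinate of each exceeds that of its predecessor by more than $2$. Choose $a\ge2$ with $\sum_i\mu_{k_i}(\diam>a)<p/4$.

Call a configuration an \emph{$r$-array} if it has a partition with $|\CC^i|=k_i$, $\diam(\CC^i)\le a$, and
\[
\min_{x\in\CC^{i+1}}x_1-\max_{x\in\CC^i}x_1\ge r,\qquad1\le i<m.
\]
Take $\delta$ from Lemma~\ref{couple} with $\eps=p/4$, and let $h=\delta r^{d-2}$. By Lemmas~\ref{clt} and~\ref{couple}, there is $r_0$ such that the following holds for $r\ge r_0$. From any $r$-array, with probability at least $p/4$, we have $T>h$ and $U_h$ is an $(r+\sqrt h)$-array.

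Iterating $r\mapsto r+\sqrt{\delta r^{d-2}}$ takes $r_0$ past $R$ in $O(\sqrt R)$ iterations if $d=3$, and in $O(\log R)$ iterations if $d=4$. By Theorem~\ref{irred}, from $L_n$ the chain reaches an $r_0$-array of segments before $T^+$ with positive probability. So the probability of reaching diameter $R$ before $T^+$ satisfies the asserted bounds. Multiplied by the stationary mass of the class of $L_n$, this probability is a lower bound for $\pi_{d,n}(\diam\ge R)$.
\end{proof}

\section{Proof of Theorem \ref{four}}\label{s:four}

In this section and the next, $d=4$. Write
\[
G_0=G(o),\qquad G_1=G(e_1),\qquad G_{11}=G(e_1+e_2),\qquad G_2=G(2e_1).
\]
The equation for $G$ at $o$ and at $e_1$ gives $G_1=G_0-1$ and $8G_1=G_0+6G_{11}+G_2$. L\"uscher and Weisz \cite[(2.15)--(2.16)]{LW} give $G_0/8=0.154933390\ldots$ and $G_{11}/8=0.012714703\ldots$. To six decimals, then,
\begin{equation}\label{values}
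G_0=1.239467,\quad G_1=0.239467,\quad G_{11}=0.101718,\quad G_2=0.065964.
\end{equation}
By the maximum principle, $G(x)\le G_1$ for $x\ne o$, and $G(x)\le G_{11}$ if $x$ is neither $o$ nor one of its neighbors.

Let $\bar c_k$ be the mean capacity under $\mu_k$. An adjacent pair has capacity $\bar c_2=2/(G_0+G_1)$, and $\emit_{L_2}=\bar c_2/G_1$. For $n\in\{4,5\}$, define $\gamma_n>0$ by
\begin{equation}\label{gamma}
\gamma_n(\gamma_n+2)=\frac{8\kappa_n}{D_2+D_{n-2}},\qquad
\kappa_4=\frac{2g_4\bar c_2^{\,2}}{G_1},\qquad\kappa_5=\frac{g_4\bar c_2\bar c_3}{G_1}.
\end{equation}
The following proposition is proved in Section~\ref{s:diff}.

\begin{proposition}\label{num}
We have $\gamma_4=7.77\ldots$ and $\gamma_5>2$.
\end{proposition}

\subsection{A chain of pairs of segments}
Fix $n\in\{4,5\}$ and let $W_z=L_2\cup(z+L_{n-2})$. Let $\Ss$ consist of the translates of $L_n$ and of the sets $W_z$ with $\|z\|\ge10$. Let $\eta$ be the time of the first step that results in an element of $\Ss$, and let $N$ be the number of steps by then.

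For independent chains started from $L_2$ and $z+L_{n-2}$, let $\eta^0$ be the time of the first step after which both are segments. Let $N^0$ be the number of steps by then, and let $\xi$ be the change in their relative position. The law of $(\eta^0,N^0,\xi)$ does not depend on $z$.

\begin{lemma}\label{block}
The variables $\eta+N$ and $\eta^0+N^0$ have exponential tails, uniformly in the initial configuration.
\end{lemma}

\begin{proof}
It suffices to reach the target in a bounded number of steps with probability bounded below. By \eqref{esc}, every element is activated at rate at least $(1-4G_1)/G_0>0$. Activating an element that has no neighbor reduces the number of such elements. Once there are none, the configuration is connected or has two components, of sizes $2$ and $n-2$.

If there are two components whose distance exceeds a large constant, then Theorem~\ref{irred} and Lemma~\ref{comp}(i) let us turn each into a segment by steps whose rates are bounded below. Otherwise, the configuration lies in one of finitely many classes, and Theorem~\ref{irred} lets us form a translate of $L_n$. The argument for the independent chains is the same, without Lemma~\ref{comp}.
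\end{proof}

\begin{lemma}\label{drift}
Fix $p\ge2$. Define a translation-invariant function on $\Ss$ by $f(W_z)=\|z\|^p$ and $f(L_n)=0$. As $r=\|z\|\to\infty$,
\[
\EE_{W_z}f(U_\eta)-r^p=\EE\eta^0\,\Big(\frac{D_2+D_{n-2}}8\,p(p+2)-\kappa_n+o(1)\Big)\,r^{p-2}.
\]
\end{lemma}

\begin{proof}
Use the coupling, and let $\ell=\log^2r$. We have $f(U_\eta)\le(r+C+N)^p$ and $\|\xi\|\le CN^0$. By Lemma~\ref{block}, the event $\eta+N+\eta^0+N^0>\ell$ contributes less than any power of $1/r$ to the expectations below. We may therefore consider only the period up to time $\ell$ and up to $\ell$ steps. During this period, the elements form two \emph{groups}, within distance $O(\ell)$ of $o$ and of $z$.

By Lemma~\ref{comp}(i), $\zeta$ occurs at rate $O(\ell^2r^{-2})$, so $\PP(\zeta\le\eta^0)=O(\ell^3r^{-2})$. By \eqref{hit}, an element that is not alone in its group is transported to the other group at rate $O(\ell^2r^{-2})$. The probability that $\zeta\le\eta^0$ and such a step occurs in $(\zeta,\eta]$ is thus $O(\ell^6r^{-4})$. This event contributes $o(r^{p-2})$, and we discard it.

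Let $F$ be the event that $\zeta\le\eta^0$ and, at time $\zeta$, an element leaves a group of size two. There are three possibilities.
\begin{itemize}
\item If $\zeta>\eta^0$, then $\eta=\eta^0$ and $f(U_\eta)=\|z+\xi\|^p$.
\item On $F$, one element is alone in its group. The chain cannot enter $\Ss$ until this element is activated and joins the other group. So $f(U_\eta)=O(\ell^p)$.
\item Otherwise, the groups have sizes $2$ and $n-2$, in some order, throughout $[\zeta,\eta]$. So $f(U_\eta)=r^p+O(\ell r^{p-1})$.
\end{itemize}
Since also $\|z+\xi\|^p=r^p+O(\ell r^{p-1})$, we obtain
\begin{equation}\label{split}
\EE_{W_z}f(U_\eta)=\EE\|z+\xi\|^p-r^p\,\PP(F)+o(r^{p-2}).
\end{equation}

The vector $\xi$ is symmetric. Comparing the central limit theorem for sums of copies of $\xi$ with Lemma~\ref{clt} shows that its covariance is $\EE\eta^0\,(D_2+D_{n-2})I/4$. The Laplacian of $\|z\|^p$ in $\mathbb R^4$ is $p(p+2)\|z\|^{p-2}$. Taylor's theorem therefore gives
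\[
\EE\|z+\xi\|^p=r^p+\big(\EE\eta^0\,(D_2+D_{n-2})\,p(p+2)/8+o(1)\big)r^{p-2}.
\]
By Lemma~\ref{comp}(ii), at a time $s<\zeta$ the first cluster loses an element at rate
\[
g_4\,\frac{\bar c_2}{G_1}\,\capac_{\VV^2_s}\,r^{-2}+O(\ell^4r^{-3}).
\]
When $n=4$, the second cluster is also a dimer, and the rate of $F$ is twice as large. We integrate this rate up to $\eta^0\wedge\zeta$. Replacing that limit by $\eta^0$ costs $o(r^{-2})$, and the cycle formula gives $\EE\int_0^{\eta^0}\capac_{\VV^2_s}ds=\bar c_{n-2}\,\EE\eta^0$. Hence $\PP(F)=(\kappa_n\EE\eta^0+o(1))r^{-2}$. Substitute both estimates into \eqref{split}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{four}]
Let $n\in\{4,5\}$, and let $(Z_j)$ be the chain of successive visits to $\Ss$, modulo translation. It is irreducible by Theorem~\ref{irred}.

By Proposition~\ref{num}, we can choose $p\in[2,\gamma_n)$. Lemma~\ref{drift} shows that, outside a finite set, the drift of $f(Z_j)$ is at most $-c\|z\|^{p-2}$. By Foster's criterion and its moment form \cite[Theorems 11.3.4 and 14.3.7]{MT}, $(Z_j)$ is positive recurrent and $\|z\|^{p-2}$ is integrable under its stationary law. Between visits to $\Ss$, the diameter increases by at most $N$. Lemma~\ref{block} thus shows that HAT is positive recurrent and that $\diam^{p-2}$ is $\pi_{4,n}$-integrable. Letting $p\uparrow\gamma_n$ gives the upper bound in (ii).

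Now let $p>\gamma_n$. By Lemma~\ref{drift}, there is an integer $r_0\ge10$ such that the drift is nonnegative when $\|z\|>r_0$. Start from $W_z$ with $\|z\|=2r_0$. For large $R$, let $\iota$ be the first $j$ with $f(Z_j)\notin(r_0^p,R^p)$. By positive recurrence, $\EE\iota$ is bounded uniformly in $R$. Lemma~\ref{block} then shows that $\EE[f(Z_\iota);f(Z_\iota)>(2R)^p]\to0$ as $R\to\infty$. Optional stopping gives
\[
(2r_0)^p\le r_0^p+(2R)^p\,\PP(f(Z_\iota)\ge R^p)+o(1).
\]
So, from $L_n$, the chain reaches some $W_z$ with $\|z\|\ge R$ before $T^+$ with probability at least $cR^{-p}$. By Lemma~\ref{couple}, with probability at least $1/2$ its diameter then stays above $R/3$ for time $cR^2$. The cycle formula gives $\mu_n(\diam\ge R/3)\ge cR^{2-p}$. Letting $p\downarrow\gamma_n$ completes the proof of (ii).

We now have positive recurrence for $n\le5$. Theorem~\ref{induct} gives recurrence for $n\le7$, which proves (i).

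For (iii), note that $2,\dots,5$ are tame by \eqref{prtame}. Starting from singletons, apply Lemma~\ref{stage} for as long as there are at least two parts and every part has at most five elements. This shows that, from any configuration and with probability bounded below, the chain forms a set of at least $\min\{n,6\}$ elements with bounded diameter. By the Markov property, it almost surely does so at arbitrarily large times. The tail bound is Proposition~\ref{lower}.
\end{proof}

\section{Proof of Proposition \ref{num}}\label{s:diff}

\subsection{Dimers}
The midpoint of an adjacent pair is a martingale, by symmetry. Suppose that $x=e_1$ is activated in $\{o,e_1\}$. The walk hits $o$ with probability $G_1/G_0$. Before doing so, it visits a neighbor $y$ of $o$ an expected $G(x-y)-G_1^2/G_0$ times. Hence the mean of $x\cdot y$ under the transport law is $G_0(G_0-G_2)/(8G_1)$. The midpoint moves by $(y-x)/2$, so
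\[
\frac{D_2}{\bar c_2}=\frac12-\frac{G_0(G_0-G_2)}{16G_1}=0.12037\ldots,\qquad\text{while}\qquad\frac{g_4\bar c_2}{G_1}=1.1443\ldots.
\]
By \eqref{gamma}, $\gamma_4(\gamma_4+2)=76.05\ldots$, and so $\gamma_4=7.77\ldots$.

We will prove that
\begin{equation}\label{D3}
D_3\le0.95\,\bar c_3.
\end{equation}
Every configuration charged by $\mu_3$ contains an adjacent pair, so $\bar c_3\ge\bar c_2$. Thus \eqref{D3} gives $\gamma_5(\gamma_5+2)\ge8\cdot1.144/(0.121+0.95)>8$, that is, $\gamma_5>2$.

\subsection{One step of a connected trimer}
Let $A=\{u,v\}$ and $x\notin A$. Let $\alpha$ and $\beta$ be the probabilities that the walk from $x$ first hits $A$ at $u$ and at $v$. Let $G_A(x,y)$ be its expected number of visits to $y$ before $\tau_A$. The strong Markov property gives
\begin{equation}\label{two}
\begin{gathered}
\alpha\pm\beta=\frac{G(x-u)\pm G(x-v)}{G_0\pm G(u-v)},\\
G_A(x,y)=G(x-y)-\alpha G(u-y)-\beta G(v-y).
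\end{gathered}
\end{equation}
If $y\notin A$ has $j$ neighbors in $A$, then transport to $y$ has probability $jG_A(x,y)/(8(\alpha+\beta))$.

A connected trimer has a middle and two ends, and it is either \emph{bent} or \emph{straight}. By \eqref{lastexit}, the ratio of the escape probability of the middle to that of an end is $G_0+G'-2G_1$. Here $G'=G_{11}$ for a bent trimer and $G'=G_2$ for a straight one. Together with \eqref{values} and \eqref{two}, this gives the following rounded values. When an end is activated, $u$ denotes the middle.
\begin{center}
\begin{tabular}{lcc}
 & bent & straight\\ \hline
probability that the middle is activated & $0.3012$ & $0.2924$\\
$\alpha$, when an end is activated & $0.18422$ & $0.19001$\\
$\beta$, when an end is activated & $0.04647$ & $0.01651$\\
probability that an activated end stays put & $0.6451$ & $0.7220$\\
$\alpha=\beta$, when the middle is activated & $0.17855$ & $0.18344$\\
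probability that an activated middle stays put & $0.8079$ & $0.7847$
\end{tabular}
\end{center}
So, for either shape, in one step
\begin{equation}\label{moves}
\PP(\text{an end moves})\le0.25,\qquad\PP(\text{the middle moves})\le0.063.
\end{equation}
We need three more bounds for one step of the bent trimer $\{o,e_1,e_2\}$.
\begin{enumerate}[(a)]
\item With probability at least $0.14$, an end is transported next to the other end. Indeed, this probability is $0.6988\,\beta/(\alpha+\beta)$, up to rounding.
\item With probability at least $0.152$, an end is activated and $y-S_\tau\notin\{e_1,e_2\}$. To see this, take $x=e_1$. The excluded sites are $y=e_1$, $e_1+e_2$, and $2e_2$. At these sites, \eqref{two} bounds $G_A(x,y)$ by $1.1907$, $0.2097$, and $0.0427$. The last bound uses $G(2e_1+e_2)\le(8G_2-G_1)/6\le G_2$, which follows from harmonicity at $2e_1$. The excluded sites therefore have total transport probability at most $0.782$.
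\item The middle moves to a site other than $e_1+e_2$ with probability at most $0.055$, and to $2e_1$ or $2e_2$ with probability at most $0.005$. This follows from the table, $G_A(o,e_1+e_2)=G_{11}-2\alpha G_1>0.016$, and $G_A(o,2e_1)\le G_2-\alpha G_1<0.0233$.
\end{enumerate}

\subsection{Disconnected excursions}
Let $U$ be a connected trimer, and let $U'$ be the first connected configuration after at least one step. Only a move of the middle can disconnect $U$. Until it reconnects, the trimer consists of an adjacent pair and a lone element. Activating the lone element always reconnects it. Let $M$ be the number of steps with $y\ne x$ taken by members of the current pair during this excursion. Set $M=0$ if there is no excursion.

By \eqref{lastexit}, the lone element is activated at rate at least $(1-\bar c_2G_{11})/G_0>0.69$. For a member $x$ of the pair, \eqref{two} gives $\alpha+\beta\le(G_1+G_{11})/G_0<0.276$ and $G_A(x,x)\ge G_0-0.276\,G_1>1.173$. So $x$ stays put with conditional probability at least $0.53$. The steps counted by $M$ therefore have total rate at most $0.47\,\bar c_2<0.64$. Hence, conditionally on the first step,
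\begin{equation}\label{geom}
\PP(M\ge j)\le2^{-j},\qquad j\ge0.
\end{equation}

For $\lambda\in[0,1/2]$ and a connected trimer with middle $u$ and ends $v,w$, define the center
\[
\phi_\lambda=(1-2\lambda)u+\lambda(v+w).
\]

\begin{lemma}\label{psi}
Let $\psi:\mathbb R^4\to\mathbb R$ be convex and change by at most $1$ along each lattice edge. Suppose that, at some time after the middle of $U$ has moved and no later than the formation of $U'$, two elements have $\psi\le t$ and the third has $\psi\le t+1$. If $j$ of the steps counted by $M$ are still to come, then $\psi(\phi_\lambda(U'))\le t+j+1$.
\end{lemma}

\begin{proof}
After a counted step, the hypothesis holds with $t+1$ in place of $t$. So we may assume that $j=0$. If the trimer is already connected, the claim follows from convexity. Otherwise, the lone element attaches to the pair, whose members have $\psi\le t$ and $\psi\le t+1$. If it attaches to the former, all three values are at most $t+1$. If it attaches to the latter, then $\psi(\phi_\lambda(U'))\le(1-2\lambda)(t+1)+\lambda t+\lambda(t+2)=t+1$.
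\end{proof}

\subsection{A martingale for the trimer}

\begin{lemma}\label{mart}
There is $\lambda\in(0,1/2)$ such that $\EE_U\phi_\lambda(U')=\phi_\lambda(U)$ for every connected trimer $U$.
\end{lemma}

\begin{proof}
For a straight trimer, this holds for every $\lambda$ by symmetry. For $U=\{o,e_1,e_2\}$, symmetry shows that the drift of $\phi_\lambda$ is parallel to $e_1+e_2$. Let $H(x)=x_1+x_2$, and let $b(\lambda)$ be the drift of $H(\phi_\lambda)$. Since $b$ is affine, it suffices to show that $b(0)>0>b(1/2)$.

The point $\phi_0$ is the middle. When an end is activated, $H(\phi_0)$ increases by $1$ on the event in (a) and is otherwise unchanged. When the middle moves, Lemma~\ref{psi} with $\psi=-H$ and $t=-1$ gives $H(\phi_0(U'))\ge-M$. By \eqref{moves} and \eqref{geom}, $b(0)\ge0.14-0.063>0$.

The point $\phi_{1/2}$ is the midpoint of the ends, and $H(\phi_{1/2}(U))=1$. When an end is activated, $H(\phi_{1/2})$ changes by $(H(y-S_\tau)-1)/2$. This is never positive, and it is at most $-1/2$ on the event in (b). When the middle moves to $y$, there are three cases.
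\begin{itemize}
\item If $y=e_1+e_2$, then $\phi_{1/2}$ does not change.
\item If $y\in\{2e_1,2e_2\}$, then Lemma~\ref{psi} bounds the change in $H(\phi_{1/2})$ by $1+M$. This has mean at most $2$.
\item Otherwise, all three elements have $H\le1$. If $M=0$, the change is at most $1/2$. If $M\ge1$, it is at most $M$, by Lemma~\ref{psi} applied after the first counted step. By \eqref{geom}, $\max\{M,1/2\}$ has mean at most $5/4$.
\end{itemize}
Using (b) and (c), we conclude that
\[
b(1/2)\le-\tfrac12(0.152)+\tfrac54(0.055)+\tfrac34(0.005)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{D3}]
Let $\phi=\phi_\lambda$, with $\lambda$ from Lemma~\ref{mart}. Suppose that an end $x$ moves to $y$. Write $u$ for the middle and $v$ for the other end. Then $\phi$ changes by
\[
\lambda(y-x)\qquad\text{or}\qquad(1-2\lambda)(v-u)+\lambda(u-x)+\lambda(y-v),
\]
according to whether $y$ neighbors $u$ or $v$. Both vectors have norm at most $1$.

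Suppose instead that the middle moves. Both ends lie within distance $1$ of $\phi(U)$. Lemma~\ref{psi} with $\psi=\|\cdot-\phi(U)\|$ and $t=1$ gives $\|\phi(U')-\phi(U)\|\le2+M$. By \eqref{geom}, $(2+M)^2$ has mean at most $11$. Hence, by \eqref{moves},
\[
\EE_U\|\phi(U')-\phi(U)\|^2\le0.25+11\cdot0.063<0.95.
\]
Observed at the connected configurations, $\phi$ is a martingale, and its total increment from $L_3$ up to time $T^+$ is the translation $\xi$ in \eqref{Dk}. It has at most one increment for each step of HAT, and the expected number of steps by time $T^+$ is $\bar c_3\,\EE_{L_3}T^+$. Optional stopping gives $\EE_{L_3}\|\xi\|^2\le0.95\,\bar c_3\,\EE_{L_3}T^+$, which is \eqref{D3}.
\end{proof}

\section{Proof of Theorem \ref{irred}}\label{s:irred}

Let $A=U\setminus\{x\}$. The step $(x,y)$ is possible exactly when $y$ neighbors $A$ and both $x$ and $y$ lie in the infinite component of $\Z^d\setminus A$. After such a step, $y$ is exposed and has a neighbor. So $\noniso_{d,n}$ is closed and is entered in one step. Order $\Z^d$ lexicographically, with the first coordinate most significant.

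\emph{From a set to a segment.} Let $w$ be the least element of $U$. For $j=1,\dots,n-1$, move the greatest element to $w-je_1$. Rays in the directions $\pm e_1$ show that these steps are possible. The result is $w+L_n$.

\emph{Moving a segment.} A segment $a_1,\dots,a_m$ with $m\ge2$ can be translated at will within a half-space $\{x_1<h\}$ that contains no other elements. To translate it by $\pm e_1$, move one end past the other. To translate it by $e=\pm e_i$ with $i\ge2$, move $a_1$ to $a_2+e$, then $a_2$ to $a_1+e$, and then $a_j$ to $a_j+e$ for $j=3,\dots,m$. Every site involved is joined to infinity by a vacant ray in a third coordinate direction.

\emph{From a segment to a set.} Let $x$ be an exposed element of $V$ that has a neighbor. List $A=V\setminus\{x\}$ as $z_1>\dots>z_{n-1}$, and put
\[
V_j=\{z_1,\dots,z_{j-1}\}\cup(z_j+L_{n-j+1}),\qquad1\le j\le n-1.
\]
Then $V_1$ is a segment. For $j\le n-2$, we pass from $V_j$ to $V_{j+1}$ as follows.
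\begin{enumerate}
\item Move $z_j-e_1$ to $z_j-(n-j+1)e_1$. This leaves a segment of $n-j\ge2$ elements alone in the half-space where the first coordinate is less than that of $z_j$.
\item Translate this segment, within the half-space, to $z_{j+1}-e_1+L_{n-j}$.
\item Move its least element to $z_{j+1}$. This is possible because the ray from $z_{j+1}$ in direction $-e_2$ is vacant.
\end{enumerate}
Finally, $V_{n-1}=A\cup\{z_{n-1}-e_1\}$, and moving $z_{n-1}-e_1$ to $x$ produces $V$. \qed

\end{document}
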